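\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tR}{{\widetilde R}}
\newcommand{\tf}{{\tilde f}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Mean field coupled intermittent maps of every order]
{Mean field coupled intermittent maps of every order: coupling threshold and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the infinite particle limit of mean field coupled Pomeau--Manneville maps with an indifferent fixed point of arbitrary order. We give a weak coupling condition under which all absolutely continuous states have the same limit, either a density or the point mass at the fixed point. The condition is optimal up to a constant factor, and for smooth couplings it is uniform across the transition from finite to infinite invariant measure. We find the exact order of convergence in every regime. When the limit is a density, we also find the leading term and prove linear response.
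\end{abstract}

\maketitle

\section{Introduction}

In a mean field coupled system, each particle is moved by a map that depends on the empirical distribution of all the particles. With infinitely many particles, the state of the system is a probability measure, and one step of the dynamics pushes this measure forward by a map which the measure itself selects. The basic question is whether all absolutely continuous states approach the same stationary state, and how fast.

For weakly coupled uniformly expanding maps this was answered by Keller~\cite{K00}, with later developments in~\cite{BKST18,ST21,G22}. Anosov maps are treated in~\cite{BLS23}, and \cite{T23} is a survey. The intermittent maps of Pomeau and Manneville~\cite{PM80} were taken up by Bahsoun and Korepanov~\cite{BK}. For an indifferent fixed point of order $\gamma_*<1$, they found $\eps_0<1-\gamma_*$ such that couplings of strength at most $\eps_0$ have a globally attracting stationary density. They also showed that suitable twice differentiable densities approach it at the rate $O(n^{1-1/(\gamma_*+\eps_0)})$. We know of no later improvement of this result.

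Much more is known without coupling. Sharp rates are due to Sarig~\cite{S02} and Gou\"ezel~\cite{G04} for orders below $1$; for the other orders see \cite{Th00,MT12,G11}. Linear response is proved in~\cite{BT16,K16,BS16}. The transition at order $1$ was studied recently by Arima~\cite{A26}, who considers response, and by Korepanov and Wei~\cite{KW26}, who obtain uniform rates of memory loss with the help of rigorous numerics.

Here we treat coupled maps of all orders at once. Our general results are in Section~\ref{sec:main}; we first present them for the main example of~\cite{BK}. For $\gamma_*>0$, small $\eps\in\R$ and a probability density $f$ on $[0,1]$, let
\begin{equation}\label{eq:T}
 T_{\eps f}(x)=x+x^{1+\gamma}+b\,x^{\max\{2,1+\gamma\}}(1-x) \mod 1,
\end{equation}
where
\[
 \gamma=\gamma_*+\eps\int_0^1 f(y)\sin(2\pi y)\,dy
 \quad\text{and}\quad
 b=\eps\int_0^1 f(y)\cos(2\pi y)\,dy .
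\]
When $|\eps|\le1-\gamma_*$, this is exactly the system of~\cite{BK}. The maximum in the exponent keeps the last term from dominating $x^{1+\gamma}$ when $\gamma>1$. Let $\cS_\eps f$ be the density of the push forward of $f\,dx$ by $T_{\eps f}$. The nonlinear map $\cS_\eps$ is the \emph{self-consistent transfer operator}. From now on, ``density'' means probability density.

\begin{thm}\label{thm:ex1}
For every compact $I\subset(0,\infty)$ there is $\eps_0>0$ such that the following holds for all $\gamma_*\in I$ and $|\eps|<\eps_0$.
\begin{enumerate}
\item If $\gamma_*<1$, then $\cS_\eps$ fixes exactly one density $h_\eps$, and $\|\cS_\eps^nf-h_\eps\|_1\to0$ for every density $f$. The map $\eps\mapsto h_\eps\in L^1$ is differentiable.
\item If $\gamma_*\ge1$, then $\cS_\eps^nf\,dx$ converges weakly to $\delta_0$ for every density $f$.
\end{enumerate}
\end{thm}

For $\nu\in(0,1)$, call a density $f$ \emph{$\nu$-regular} if its extension by zero satisfies $\int_\R|f(x+t)-f(x)|\,dx=O(|t|^\nu)$. Densities of bounded variation are $\nu$-regular for all $\nu$.

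\begin{thm}\label{thm:ex2}
The number $\eps_0$ in Theorem~\ref{thm:ex1} can be chosen so that the following holds for every $\nu$-regular density $f$.
\begin{enumerate}
\item Let $\gamma_*<1$ and $\gamma_\eps=\gamma_*+\eps\int_0^1h_\eps(y)\sin(2\pi y)\,dy$. If $\nu>1-\gamma_\eps$, then
\[
 \|\cS_\eps^nf-h_\eps\|_1=(c_\eps+o(1))\,n^{1-1/\gamma_\eps},
\]
where $c_\eps>0$ is given by~\eqref{eq:ceps} and does not depend on $f$. If $\nu\le1-\gamma_\eps$, then $\|\cS_\eps^nf-h_\eps\|_1=O(n^{-\nu/\gamma_\eps})$.
\item Let $\gamma_*\ge1$ and $0<\inf f\le\sup f<\infty$. For each $t\in(0,1)$ and all large $n$, the mass $\int_t^1\cS_\eps^nf$ lies between two positive multiples of $1/\log n$ if $\gamma_*=1$, and of $n^{1/\gamma_*-1}$ if $\gamma_*>1$.
\end{enumerate}
\end{thm}

\begin{rmk}
The admissible coupling strength does not shrink as $\gamma_*\to1$, and the order of the fixed point may cross $1$ during the evolution. Still, the transition stays exactly at $\gamma_*=1$. The differentiability of $h_\eps$ was conjectured in~\cite[Remark~1.6]{BK}.
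\end{rmk}

\begin{rmk}
The rate in~\cite{BK} is $n^{-(1-\gamma_+)/\gamma_+}$, where $\gamma_+>\gamma_\eps$ bounds all possible orders. It concerns twice differentiable densities with $f+x|f'|=O(x^{-\gamma_+})$. These are $(1-\gamma_+)$-regular, so Theorem~\ref{thm:ex2} improves the exponent for all of them. The condition $\nu>1-\gamma_\eps$ for the asymptotic formula cannot be relaxed, since $h_\eps$ itself is $(1-\gamma_\eps)$-regular.
\end{rmk}

\begin{rmk}
The proof in~\cite{BK} sums the bounds on memory loss in $L^1$ from~\cite{KL21}. For the order $\gamma=1-\eta$, that sum is at best $\sum_n n^{-1/\gamma}\log n\asymp\eta^{-2}$, while the stationary density has size $\eta$ away from $0$. Our key estimate, Lemma~\ref{lem:key}, shows that away from $0$ perturbations accumulate only to $\eta^{-1}$. The two factors then cancel.
\end{rmk}

Section~\ref{sec:main} contains the abstract theorems, including the optimality of our weak coupling condition. They are proved in Section~\ref{sec:proofs}. Section~\ref{sec:example} derives Theorems~\ref{thm:ex1} and~\ref{thm:ex2} from them.

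\section{Assumptions and results}\label{sec:main}

Let $\Lambda$ be a compact subset of a normed space and let $\gamma\colon\Lambda\to(0,\infty)$ be $1$-Lipschitz. For $\theta\in\Lambda$, let $T_\theta$ be a map of $[0,1]$ with a fixed finite number, at least two, of increasing full branches. Denote the inverse branches, from left to right, by $g_\theta=g_{\theta,0},\,g_{\theta,1},\dots$, and the transfer operator by $\cL_\theta f=\sum_i(f\circ g_{\theta,i})\,g_{\theta,i}'$. Let $D=x\frac{d}{dx}$. We assume that, with a constant $K>1$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $g_\theta(x)=x-x^{1+\gamma(\theta)}a_\theta(x)$, where $a_\theta\in C^3(0,1]$, $a_\theta\ge K^{-1}$, $|D^ka_\theta|\le K$ for $0\le k\le3$, and $Da_\theta(x)\to0$ as $x\to0$ uniformly in $\theta$. Also, $K^{-1}\le g_\theta'(x)\le1-K^{-1}x^{\gamma(\theta)}$.
\item\label{A2} $\|g_{\theta,i}\|_{C^3}\le K$ and $K^{-1}\le g_{\theta,i}'\le1-K^{-1}$ for $i\ge1$.
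\item\label{A3} $|D^k(a_\theta-a_{\theta'})(x)|\le K|\theta-\theta'|\log(e/x)$ for $0\le k\le2$, and $\|g_{\theta,i}-g_{\theta',i}\|_{C^2}\le K|\theta-\theta'|$ for $i\ge1$.
\end{enumerate}

A \emph{mean field} is a map $\Theta$ from densities to $\Lambda$, and its self-consistent transfer operator is $\cS f=\cL_{\Theta(f)}f$. A \emph{weight} is a nondecreasing function $[0,1]\to[0,\infty)$. We assume that for some $\theta_*\in\Lambda$ and some weight $\omega$,
\begin{equation}\label{eq:Theta}
 |\Theta(f)-\theta_*|\le\int\omega f
 \quad\text{and}\quad
 |\Theta(f)-\Theta(\tf)|\le\int\omega\,|f-\tf|
\end{equation}
for all densities $f,\tf$. Put $\gamma_*=\gamma(\theta_*)$. We measure the strength of the coupling by
\[
 \Omega=\int_0^1\omega(x)\,x^{|1-\gamma_*|-1}\,dx .
\]

\begin{thm}\label{thm:main}
There is $\Omega_0>0$, depending only on the family $(T_\theta)$, such that the following holds whenever $\Omega\le\Omega_0$.
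\begin{enumerate}
\item If $\gamma_*<1$, then $\cS$ fixes exactly one density $h$, and $\|\cS^nf-h\|_1\to0$ for every density $f$. Moreover, $\gamma(\Theta(h))<1$.
\item If $\gamma_*\ge1$, then $\cS^nf\,dx\to\delta_0$ weakly for every density $f$.
\end{enumerate}
\end{thm}

Up to the value of $\Omega_0$, this condition is optimal for every order and every weight.

\begin{thm}\label{thm:opt}
Let $\Lambda$ be an interval containing $[1/2,1]$, with $\gamma(\theta)=\theta$. There is $\Omega_1$ such that for every $\theta_*\in\Lambda$ and every weight with $\Omega>\Omega_1$, some mean field satisfying~\eqref{eq:Theta} has two stationary densities.
\end{thm}

\begin{thm}\label{thm:rate}
The number $\Omega_0$ can be chosen so that the following also holds when $\Omega\le\Omega_0$ and $f$ is $\nu$-regular.
\begin{enumerate}
\item Let $\gamma_*<1$, $\theta=\Theta(h)$ and $\gamma=\gamma(\theta)$. Then
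\[
 \|\cS^nf-h\|_1=O\bigl(n^{-\min\{\nu,1-\gamma\}/\gamma}\bigr).
\]
\item In the setting of (a), suppose that $\theta$ is an interior point of $\Lambda\subset\R^d$, at which $g_{\theta',i}(x)$ and $g'_{\theta',i}(x)$ are differentiable in $\theta'$ for all $i$ and $x>0$. Then the invariant density $h_{\theta'}\in L^1$ of $T_{\theta'}$ has a derivative $\dot h$ at $\theta'=\theta$.

Suppose further that $\nu>1-\gamma$ and that $\Theta(\tf)=\theta_*+\int\phi\tf$ for all $\tf$, where $|\phi|\le\omega$ and $\phi(0+)=0$. Put $t_n=\int_0^{g_\theta^n(1)}h$. Then $t_n$ has exact order $n^{1-1/\gamma}$, and
\[
 \lim_{n\to\infty}t_n^{-1}\|\cS^nf-h\|_1=1+\|h+\dot h\xi\|_1,
\]
where $\xi\in\R^d$ is the unique solution of $\xi=\int\phi\,(h+\dot h\xi)$.
\item Let $\gamma_*\ge1$, $\omega(x)=O(x^\sigma)$ for some $\sigma>0$, and $0<\inf f\le\sup f<\infty$. For each $t\in(0,1)$, the mass $\int_t^1\cS^nf$ has exact order $1/\log n$ if $\gamma_*=1$, and $n^{1/\gamma_*-1}$ if $\gamma_*>1$.
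\end{enumerate}
\end{thm}

\begin{rmk}
For a constant weight $\omega=\eps$, that is, for a coupling which is merely Lipschitz in $L^1$, the condition reads $\eps\le\Omega_0|1-\gamma_*|$. For $\omega=\eps\omega_1$, it gives a bound on $\eps$ independent of $\gamma_*$ precisely when $\int_0^1\omega_1(x)\,dx/x<\infty$.
\end{rmk}

\begin{rmk}
The abstract framework of~\cite{BK} bounds the expansion near $0$ only from below. We prescribe the order from both sides, as exact rates require, so their abstract theorem is not formally a special case of ours. Also, for $\gamma_*\ge1$ we determine the order of convergence but not the leading constant.
\end{rmk}

\section{Proofs}\label{sec:proofs}

The constants $C,c>0$ and those implied by $\lesssim$ and $\asymp$ depend only on the family $(T_\theta)$. In particular, they are uniform as $\gamma(\theta)$ passes through $1$. The constants in $O(\cdot)$ may depend on the data fixed in the statement at hand.

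When one parameter $\theta$ is fixed, we drop it from the notation and put $\alpha=1/\gamma$. We write $\cL=P+R$, where $Pf=(f\circ g)g'$ comes from the leftmost branch. For $s\in C^1(0,1]$ let $[s]=|s|+|Ds|$.

\subsection{Cones and distortion bounds}

\begin{lem}\label{lem:chi}
There is $\chi_*\in(0,K^{-1}]$ such that $\chi(x)=\min\{x,\chi_*\}$ satisfies $P\chi^{-\beta}\le(1-cx^\gamma)\chi^{-\beta}$ for all $\theta$ and $0\le\beta\le\max\{1,\gamma+1/2\}$.
\end{lem}

\begin{proof}
With $t=x^\gamma a(x)$ we have $g=x(1-t)$ and $g'=1-(1+\gamma+Da/a)t$. Thus $g'\,(x/g)^\beta=1-(1+\gamma-\beta+o(1))t$ as $x\to0$, uniformly in $\theta$ and $\beta$. This is at most $1-cx^\gamma$ on some interval $(0,\bar x]$. Let $\chi_*=\bar x/K$. For $x\le\bar x$ use $\chi(x)/\chi(g(x))\le x/g(x)$. For $x>\bar x$ we have $\chi(g(x))=\chi(x)$, and \ref{A1} applies.
\end{proof}

We use the cones of~\cite{BK}. Let $\cD^1$ consist of the nonnegative $f\in C^1(0,1]$ with $\chi|f'|\le A_1f$, and $\cD^2$ of the $f\in\cD^1\cap C^2(0,1]$ with $\chi^2|f''|\le A_2f$. For $f\in\cD^1$,
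\begin{equation}\label{eq:harnack}
 f(x)\asymp f(y)\ \text{ when } x\asymp y,
 \qquad\text{hence}\qquad f(x)\lesssim\|f\|_1/x .
\end{equation}
As in coupling arguments such as~\cite{KKM19,KL21}, we remove a small constant at each step. For $\kappa\in(0,1)$ let
\[
 \ell(f)=\kappa\int Rf,\qquad \tR f=Rf-\ell(f),\qquad Qf=Pf+\tR f=\cL f-\ell(f).
\]

\begin{lem}\label{lem:cone}
There are $A_1\ge5$, $A_2$ and $\kappa$ such that, for all $\theta$:
\begin{enumerate}
\item $\cD^1$ and $\cD^2$ are invariant under each $f\mapsto(f\circ g_i)g_i'$ and under $\tR$, hence under $\cL$ and $Q$.
\item For $f\in\cD^1$, each of $(f\circ g_i)g_i'$ with $i\ge1$, $Rf$, $\tR f$ and $\ell(f)$ is $\asymp f(1)$. Moreover, $|(Rf)'|\lesssim f(1)$ and $C\ell(f)-\tR f\in\cD^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F=(f\circ g_i)g_i'$ and $\lambda=g_i'\chi/(\chi\circ g_i)$. If $i=0$, then $1-\lambda\gtrsim x^\gamma$ by Lemma~\ref{lem:chi}. If $i\ge1$, then $g_i\ge K^{-1}\ge\chi_*$, so $1-\lambda\ge K^{-1}$. In both cases $\chi|g_i''|+\chi^2|g_i'''|\le C_0(1-\lambda)g_i'$ with a uniform $C_0$. For $f$ in $\cD^1$ and $\cD^2$ respectively, this gives
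\[
 \chi|F'|\le\bigl(A_1\lambda+C_0(1-\lambda)\bigr)F,\qquad
 \chi^2|F''|\le\bigl(A_2\lambda+(3A_1+1)C_0(1-\lambda)\bigr)F .
\]
Take $A_1=5+2C_0$ and $A_2=2(3A_1+1)C_0$. Then $F$ satisfies the cone conditions with $A_k(1+\lambda)/2$ in place of $A_k$. In particular, $Rf$ satisfies them with $A_k(1-\frac1{2K})$.

On $[K^{-1},1]$ we have $f\asymp f(1)$ and $|f'|\lesssim f(1)$. Hence $F\asymp f(1)$ and $|F'|\lesssim f(1)$ for $i\ge1$. For small $\kappa$ we get $\tR f\ge(1-\frac1{2K})Rf$, and all the claims follow.
\end{proof}

Let $\psi$ be $x^{-b}$ or $x^{-b}\log(e/x)$, where $0\le b<1$. If $[s]\le\psi$, then $2\psi\pm s\in\cD^1$, because $A_1\ge5$. Therefore
\begin{equation}\label{eq:dom}
 |Q^ks|\le2Q^k\psi\quad\text{for all }k\ge0 .
\end{equation}

\begin{lem}\label{lem:pert}
If $f\in\cD^2$ and $\bar\gamma=\min\{\gamma(\theta),\gamma(\theta')\}$, then
\[
 [(\cL_{\theta'}-\cL_\theta)f]\lesssim|\theta'-\theta|\,\bigl(f(1)+x^{\bar\gamma}f(x)\log(e/x)\bigr).
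\]
\end{lem}

\begin{proof}
We compare $f(g)g'$ and its derivative $f'(g)(g')^2+f(g)g''$ for $g=g_\theta$ and $g=g_{\theta'}$. For $0\le k\le2$, assumptions \ref{A1} and \ref{A3} give
\[
 |(g_\theta-g_{\theta'})^{(k)}(x)|\lesssim|\theta'-\theta|\,x^{1-k+\bar\gamma}\log(e/x).
\]
Also $|g''|\lesssim1/x$, and $|f^{(k)}|\lesssim f(x)/x^k$ on $[x/K,x]$. The mean value theorem gives the second term of the bound. In the same way, the other branches give the first.
\end{proof}

Given any sequence $(\theta_n)_{n\ge0}$ in $\Lambda$, write $\gamma_n=\gamma(\theta_n)$ and
\[
 \cL_{m,n}=\cL_{\theta_{n-1}}\cdots\cL_{\theta_m},\quad
 P_{m,n}=P_{\theta_{n-1}}\cdots P_{\theta_m},\quad
 g_{m,n}=g_{\theta_m}\circ\dots\circ g_{\theta_{n-1}} .
\]
An \emph{orbit} is a sequence of densities $f_n=\cL_{0,n}f_0$. For every $\theta$, it satisfies
\begin{align}
 f_n&=P_{m,n}f_m+\sum_{j=m}^{n-1}P_{j+1,n}R_{\theta_j}f_j,\label{eq:exit}\\
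 f_n&=\cL_\theta^{n-m}f_m+\sum_{j=m}^{n-1}\cL_\theta^{n-1-j}(\cL_{\theta_j}-\cL_\theta)f_j .\label{eq:duh}
\end{align}
Call a density \emph{good} if it is bounded and lies in $\cD^2$. If $f_m$ is good, then so is $f_n$ for $n\ge m$, and $\|f_n\|_\infty\le\|f_m\|_\infty+C(n-m)$.

\begin{lem}\label{lem:bar}
If $\gamma_j\le\beta\le\max\{1,\gamma_j+1/2\}$ for $m\le j<n$, then
\[
 P_{m,n}x^{-\beta}+\sum_{j=m+1}^nP_{j,n}1+(n-m+1)P_{m,n}1\lesssim x^{-\beta}.
\]
If also $f_m$ is good, then $x^\beta f_n\lesssim\|f_m\|_\infty/(n-m)+\max_{m\le j<n}f_j(1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:chi}, $P_{\theta_j}\chi^{-\beta}\le\chi^{-\beta}-c$. Iterating this bounds the first two terms. The third follows because $P_{j,n}1\le P_{j+1,n}1\le1$. The last claim follows from~\eqref{eq:exit}.
\end{proof}

An \emph{$m$-cylinder} is a branch domain of $T_{\theta_{m-1}}\circ\dots\circ T_{\theta_0}$. Let $d_m$ be the largest length of an $m$-cylinder, and let $E_m$ denote averaging over $m$-cylinders. An inverse branch of $T_\theta$ takes an interval of length $t$ to one of length at most $t-ct^{1+\gamma(\theta)}$. Hence $d_m\lesssim m^{-c}$, and $E_mf\to f$ in $L^1$. By Lemma~\ref{lem:cone}, $\cL_{0,n}E_mf$ is good for $n\ge m$. Thus \emph{every orbit can be approximated in $L^1$, uniformly in time, by eventually good orbits of the same sequence of maps.} If $f$ is $\nu$-regular, then
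\begin{equation}\label{eq:approx}
 \|f-E_mf\|_1=O(d_m^\nu).
\end{equation}
Indeed, $F(x)=d_m^{-1}\int_x^{x+d_m}f$ satisfies $\|f-F\|_1=O(d_m^\nu)$ and $\|F-E_mF\|_1\le d_m\|F'\|_1=O(d_m^\nu)$.

\subsection{Renewal estimates for a single map}

Fix $\theta$. Let $x_k=g^k(1)$, $p_k=\ell(Q^{k-1}1)$ for $k\ge1$, and $q_k=\int Q^k1$.

\begin{lem}\label{lem:Q}
We have $x_k\asymp(k+1)^{-\alpha}$, $p_k\asymp k^{-1-\alpha}$ and $q_k=\sum_{j>k}p_j\asymp(k+1)^{-\alpha}$. For integrable $f\in\cD^1$,
\begin{gather}
 \sum_{k\ge0}\ell(Q^kf)=\int f,\qquad
 \ell(Q^kf)\lesssim(k+1)^{-1-\alpha}\Bigl(f(x_k)+\int f\Bigr),\label{eq:Qk}\\
 \sum_{k\ge0}Q^kf(x)\asymp x^{-1-\gamma}\int_0^xf+x^{-\gamma}\int f .\label{eq:Qsum}
\end{gather}
\end{lem}

\begin{proof}
The estimate of $x_k$ follows from $x_{k+1}^{-\gamma}-x_k^{-\gamma}\asymp1$. Hence
\begin{equation}\label{eq:Pk}
 \ell(P^kf)=\kappa\int_{x_{k+1}}^{x_k}f\asymp(k+1)^{-1-\alpha}f(x_k).
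\end{equation}
Let $B_k=\tR P^{k-1}$, so that $\sum_{k\ge1}\int B_kf=(1-\kappa)\int f$. Expanding $Q=P+\tR$ gives
\[
 \ell(Q^{k-1}f)=\frac{\kappa}{1-\kappa}\sum_{m\ge1}\ \sum_{k_1+\dots+k_m=k}\int B_{k_m}\cdots B_{k_1}f .
\]
Summation over $k$ proves the identity in~\eqref{eq:Qk}, and with it $q_k=\sum_{j>k}p_j$.

Take $f=1$. The term $m=1$ gives $p_k\gtrsim k^{-1-\alpha}$. If $\varphi=1$ or $\varphi\in\tR\cD^1$, then $Cj^{-1-\alpha}\int\varphi-B_j\varphi\in\cD^1$, by Lemma~\ref{lem:cone}(b) and~\eqref{eq:Pk}. Each term of the expansion has some $k_i\ge k/m$, so it is at most
\[
 C(k/m)^{-1-\alpha}\int B_{k_{i-1}}\cdots B_{k_1}1\ \int B_{k_m}\cdots B_{k_{i+1}}1 .
\]
Summing freely over the other indices, we get $p_k\lesssim k^{-1-\alpha}\sum_mm^{2+\alpha}(1-\kappa)^{m}\lesssim k^{-1-\alpha}$. (Compare~\cite[Lemma~A.1]{KW26}.)

For general $f$, the identity $Q^k=P^k+\sum_{j<k}Q^{k-1-j}\tR P^j$ and Lemma~\ref{lem:cone}(b) give $\ell(Q^kf)\le\ell(P^kf)+C\sum_{j<k}\ell(P^jf)p_{k-j}$. Splitting the sum at $j=k/2$ proves the bound in~\eqref{eq:Qk}.

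Finally, $\int_{g(x)}^x\sum_kP^kf=\int_0^xf$, so $\sum_kP^kf(x)\asymp x^{-1-\gamma}\int_0^xf$ by~\eqref{eq:harnack}. Now \eqref{eq:Qsum} follows from $Q^k=P^k+\sum_{j<k}P^{k-1-j}\tR Q^j$ and $\sum_j\tR Q^jf\asymp\int f$.
\end{proof}

The function $H=\sum_{k\ge0}Q^k1\in\cD^2$ satisfies $\ell(H)=1$ and $\cL H=QH+1=H$. For $\gamma<1$ we obtain the invariant density
\begin{equation}\label{eq:h}
 h_\theta=H\Big/\!\int H\asymp(1-\gamma)x^{-\gamma}.
\end{equation}

Let $u_0=1$, $u_n=\ell(\cL^{n-1}1)$ for $n\ge1$, and $u_n=0$ for $n<0$. Let $w_n=u_n-u_{n-1}$. From $\cL^nf=Q^nf+\sum_{j<n}\ell(Q^jf)\cL^{n-1-j}1$ we get
\begin{equation}\label{eq:ren}
 \ell(\cL^nf)=\sum_{j=0}^n\ell(Q^jf)\,u_{n-j}.
\end{equation}
So $u$ is the renewal sequence of the probability distribution $p$. In terms of generating functions, $\hat u=1/(1-\hat p)$ and $\hat w=1/\hat q$. In particular, $u*q\equiv1$. Put $L(n)=\sum_{k=1}^{n+1}k^{-\alpha}$.

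Part (a) below is a uniform two-sided form of the strong renewal theorem~\cite{E70,D97}. The proof of (b) adapts Bernstein's argument for absolute convergence of Fourier series.

\begin{lem}\label{lem:u}
\leavevmode
\begin{enumerate}
\item $u_n\asymp1/L(n)$, and $\ell(\cL^nf)\lesssim1/L(n)$ for every density $f\in\cD^1$.
\item If $\gamma\le1$, then $\sum_{N\le k<2N}|w_k|\lesssim(\log2N)^{-2}$ for all $N\ge1$.
\item If $\gamma>1$, then $\sum_n|u_{n-m}-u_n|=O(m^\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U_n=\sum_{k\le n}u_k$. Since $u*q\equiv1$, we have $n+1\le U_n\sum_{k\le n}q_k\le2n+1$. Since $\hat u'=\hat u^2\hat p'$ and $kp_k\asymp q_{k-1}$,
\[
 nu_n\asymp(u*u*q)_{n-1}=U_{n-1}\asymp n/L(n).
\]
For a density $f\in\cD^1$, the numbers $\ell(Q^jf)$ sum to $1$ and are $\lesssim1/(j+1)$, by \eqref{eq:Qk} and~\eqref{eq:harnack}. Now split~\eqref{eq:ren} at $j=n/2$.

(b) Let $|z|<1$ and $m=\lfloor1/(2|1-z|)\rfloor$. Then $\operatorname{Re}z^k\ge1/2$ for $k\le m$. By Abel summation, $|\sum_{k>m}q_kz^k|\le2q_{m+1}/|1-z|\lesssim(m+1)^{1-\alpha}$. As $\alpha\ge1$, we have $L(m)\ge(m+1)^{1-\alpha}\log(m+1)$. Hence
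\[
 |\hat q(z)|\gtrsim L(m)
\]
once $m$ exceeds a uniform constant. This holds for bounded $m$ too, since $|1-z||\hat q(z)|\ge\operatorname{Re}(1-\hat p(z))\ge p_1|1-z|^2/2$.

We may assume that $N$ is large. We estimate $\hat w'=-\hat q'/\hat q^2$ in $L^2$ on the circle $|z|=e^{-1/N}$. Let $\bar\alpha=\min\{\alpha,5/4\}$. By Parseval's identity, $\|\hat q'\|_2\lesssim N^{3/2-\bar\alpha}$. On the arc $|1-z|\le N^{-1/4}$,
\[
 |\hat q|^2\gtrsim\max\{1,N^{(1-\alpha)/2}\log^2N\}\gtrsim N^{1-\bar\alpha}\log^2N .
\]
Off this arc, $|\hat w'|\lesssim N^{1/4}|(1-z)\hat q'|$. The coefficients of $(1-z)\hat q'$ are $q_{k+1}-kp_{k+1}$, of modulus $\lesssim1/(k+1)$. Altogether, $\|\hat w'\|_2\lesssim N^{1/2}(\log N)^{-2}+N^{1/4}$. By Cauchy--Schwarz and Parseval, $\sum_{N\le k<2N}|w_k|\lesssim N^{-1/2}\|\hat w'\|_2$.

(c) Since $p_k\gtrsim k^{-1-\alpha}$, a variable with law $p$ can be sampled by first drawing a label $i\ge-1$. Here each $i\ge0$ has probability $c2^{-i\alpha}$, and given such a label the variable is uniform on the integers in $[2^i,2^{i+1})$. Take independent copies and let $I_k$ be the largest of the first $k$ labels, with $I_0=-1$. Given the labels, a shift by $m$ changes the law of the sum of the first $k$ variables by at most $2\min\{1,m2^{-I_k}\}$ in $\ell^1$. The expected number of $k$ with $I_k=i$ is at most the mean waiting time for the label $i+1$, which is $O(2^{i\alpha})$. As $u=\sum_kp^{*k}$ and $\alpha<1$, the sum in (c) is $O(\sum_i2^{i\alpha}\min\{1,m2^{-i}\})=O(m^\alpha)$.
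\end{proof}

\begin{lem}\label{lem:key}
Let $\eta=1-\gamma\ge0$ and $0\le b\le1/2$. Suppose that $\int s_j=0$ and $[s_j]\le x^{-b}\log(e/x)$ for all $j\ge0$. Let $e_n=\sum_{j=0}^n\cL^{n-j}s_j$.
\begin{enumerate}
\item If $b\log(n+2)\le1$, then $|\ell(e_n)|\lesssim\log(n+2)$.
\item If $\eta>0$ and $b\le\eta/2$, then $|e_n(x)|\lesssim\eta^{-1}x^{\eta/4-1}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_0=0$ and $c_m=\ell(e_{m-1})$. Then $e_m=Qe_{m-1}+c_m+s_m$, so
\begin{equation}\label{eq:e}
 e_m=\sum_{j=0}^mQ^{m-j}s_j+\sum_{j=0}^mc_jQ^{m-j}1 .
\end{equation}
Let $S_m=\sum_{j\le m}\int Q^{m-j}s_j$. Integrating~\eqref{eq:e} gives $S+c*q=0$. Thus
\begin{equation}\label{eq:c}
 c_m=-(w*S)_m=-u_mS_m+\sum_{k=1}^mw_k(S_m-S_{m-k}).
\end{equation}
Let $\mu=\alpha(1-b)\ge1/2$. By \eqref{eq:dom} and \eqref{eq:Qk},
\[
 |\ell(Q^is_j)|\lesssim\frac{\log(i+2)}{(i+1)^{1+\mu}},\qquad
 \Bigl|\int Q^is_j\Bigr|=\Bigl|\sum_{k\ge i}\ell(Q^ks_j)\Bigr|\lesssim\frac{\log(i+2)}{(i+1)^{\mu}} .
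\]
In $S_m-S_{m-k}$, use the second bound for the terms with $m-j\le2k$ and the first for the others. The latter contribute $\lesssim k^{1-\mu}\log2k$, so
\[
 |S_m-S_{m-k}|\lesssim V(k):=\sum_{i=1}^ki^{-\mu}\log2i\qquad(1\le k\le m).
\]
Since $S_0=0$, also $|S_m|\lesssim V(m)$.

In case (a), let $\tau=\log(n+2)$ and $m=n+1$. Then $i^{-\mu}\lesssim i^{-\alpha}\le1/i$ for $i\le m$. In case (b), let $\tau=1/\eta$ and let $m\ge1$ be arbitrary. Then $\mu\ge1+\eta/2$ and $L(m)\gtrsim\min\{\log2m,\tau\}$. In both cases,
\[
 V(k)\lesssim\min\{\log2k,\tau\}^2\ \text{ for }k\le m,\qquad V(m)\lesssim\tau L(m).
\]
Split~\eqref{eq:c} into dyadic blocks and apply Lemma~\ref{lem:u}(a,b):
\[
 |c_m|\lesssim\tau+\sum_{i\ge1}i^{-2}\min\{i,\tau\}^2\lesssim\tau .
\]
This proves (a). In case (b), \eqref{eq:e}, \eqref{eq:dom} and \eqref{eq:Qsum} give
\[
 |e_n|\lesssim x^{-\gamma-b}\log(e/x)+\eta^{-1}x^{-\gamma}\lesssim\eta^{-1}x^{\eta/4-1}.\qedhere
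\]
\end{proof}

The next estimates are not uniform in $\theta$. Part (a) is essentially due to Gou\"ezel~\cite{G04}. We use the following Wiener lemma from~\cite[Section~4]{G04}; see also~\cite{R73}. \emph{Suppose that a power series has coefficients $O(k^{-\alpha})$ with $\alpha>1$ and has no zeros in the open unit disc. If the coefficients of its reciprocal are absolutely summable, then they are $O(k^{-\alpha})$.}

\begin{lem}\label{lem:decay}
Let $\int s=0$ and $[s]\le x^{-b}$. With constants independent of $s$:
\begin{enumerate}
\item If $0\le b<1-\gamma$, then $\|\cL^ns\|_1=O(n^{-\alpha(1-b)})$. Also, $\|\cL^n1-h_\theta\|_1=O(n^{1-\alpha})$.
\item If $\gamma>1$ and $0<b<1$, then $\ell(\cL^ns)=O(n^{\alpha b-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:u}(b), $\sum|w_k|<\infty$, so $w_k=O(k^{-\alpha})$. Let $\mu=\alpha(1-b)\in(1,\alpha]$. By \eqref{eq:dom} and \eqref{eq:Qk}, $\|Q^ns\|_1=O(n^{-\mu})$. Sequences which are $O(n^{-\mu})$ are closed under convolution, so the first claim follows from \eqref{eq:e} and~\eqref{eq:c} with $s_0=s$ and $s_j=0$ for $j\ge1$.

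Since $u_n$ converges, $\cL^n1=\sum_ku_{n-k}Q^k1$ converges in $L^1$ to a multiple of $H$, which must be $h_\theta$. The rate follows from the first claim, applied to $\cL1-1$.

(b) Let $\sigma_k=\ell(Q^ks)=O(k^{-1-\alpha+\alpha b})$, so that $\sum\sigma_k=0$. By~\eqref{eq:ren}, $v_n:=\ell(\cL^ns)=\sum_m\sigma_m(u_{n-m}-u_n)$. By Lemma~\ref{lem:u}(a,c),
\[
 \sum_{k\le n}|v_k|=O\Bigl(\sum_m|\sigma_m|\min\{m,n\}^\alpha\Bigr)=O(n^{\alpha b}).
\]
Differentiating $\hat v=\hat u\hat\sigma$ gives $\hat v'=\hat u\hat\sigma'+\hat u\hat p'\hat v$. For $k\le n$ we have $k|\sigma_k|=O(n^{\alpha b}q_k)$ and $kp_k=O(q_k)$. Since $u*q\equiv1$, we get $n|v_n|=O(n^{\alpha b}+\sum_{k\le n}|v_k|)=O(n^{\alpha b})$.
\end{proof}

\subsection{Fixed point and global convergence}

The three propositions here concern orbits of arbitrary sequences $(\theta_n)$ and arbitrary weights $\omega$. Let
\[
 W(t)=\int_0^1\omega(x)x^{t-1}\,dx .
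\]
Then $W$ is nonincreasing, while $tW(t)=\int_0^1\omega(y^{1/t})\,dy$ is nondecreasing for $t>0$. For a density $f$ and $\rho>0$,
\begin{equation}\label{eq:W}
 f\lesssim\rho\,x^{-1-\rho}\quad\text{implies}\quad\int\omega f\lesssim\rho W(\rho).
\end{equation}
Indeed, $x^{-2\rho}\le e^2$ on $[e^{-1/\rho},1]$, and the rest of the integral is at most $\omega(e^{-1/\rho})\le2\rho W(\rho)$.

We also record a consequence of~\eqref{eq:duh} and Lemmas~\ref{lem:pert} and~\ref{lem:key}(a). Let $\gamma=\gamma(\theta)\le1$, $\rho\le1/4$ and $2\rho\log(M+1)\le1$. Suppose that $|\theta_j-\theta|\le\rho$, $f_j\in\cD^2$ and $f_j\le Ux^{-\gamma-\rho}$ for $n-M\le j<n$. Then
\begin{equation}\label{eq:window}
 |\ell(f_n)-\ell(\cL^Mf_{n-M})|\lesssim\rho\,U\log(M+1).
\end{equation}

\begin{prop}\label{prop:apriori}
Let $\rho>0$, $0\le1-\gamma(\theta)\le\rho$, and $|\theta_n-\theta|\le\rho$ for large $n$. Every orbit satisfies $\limsup\int\omega f_n\lesssim\rho W(\rho)$. Every eventually good orbit satisfies $\limsup f_n(1)\lesssim\rho$.
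\end{prop}

\begin{proof}
By approximation, it suffices to treat eventually good orbits. Let $c_0\le1/4$ be a small constant. If $\rho>c_0$, both claims follow from \eqref{eq:harnack} and~\eqref{eq:W}.

Let $\rho\le c_0$ and $U=\limsup f_n(1)<\infty$. By Lemma~\ref{lem:bar}, $f_n\le(CU+o(1))x^{-\gamma-\rho}$. Take $M=\lfloor e^{c_0/\rho}\rfloor$, so that $c_0\le\rho\log(M+1)\le2c_0$. Since $\alpha-1\lesssim\rho$, we have $L(M)\gtrsim\log(M+1)$. By \eqref{eq:window} and Lemma~\ref{lem:u}(a),
\[
 U\le C\rho/c_0+Cc_0U,
\]
where $C$ does not depend on $c_0$. For small $c_0$ this gives $U\lesssim\rho$. Now apply~\eqref{eq:W}.
\end{proof}

\begin{prop}\label{prop:lip}
Let $\eta=1-\gamma(\theta)>0$ and $r=\limsup|\theta_n-\theta|<\eta/4$. Every orbit satisfies $\limsup\int\omega|f_n-h_\theta|\lesssim rW(\eta)$.
\end{prop}

\begin{proof}
Again we may take an eventually good orbit. Let $r<\rho<\eta/4$. Proposition~\ref{prop:apriori} gives $\limsup f_n(1)\lesssim\eta$. So by Lemma~\ref{lem:bar} there is $m$ such that $f_j$ is good, $|\theta_j-\theta|\le\rho$ and $f_j\lesssim\eta x^{-\gamma-\rho}$ for $j\ge m$. By Lemma~\ref{lem:pert},
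\[
 [(\cL_{\theta_j}-\cL)f_j]\lesssim\rho\,\eta\,x^{-2\rho}\log(e/x).
\]
Now \eqref{eq:duh} and Lemma~\ref{lem:key}(b) give $|f_n-\cL^{n-m}f_m|\lesssim\rho x^{\eta/4-1}$. By Lemma~\ref{lem:decay}(a), $\cL^{n-m}f_m\to h_\theta$ in $L^1$. Use $W(\eta/4)\le4W(\eta)$ and let $\rho\downarrow r$.
\end{proof}

In particular, $h_\theta$ is the only invariant density of $T_\theta$, and it is locally Lipschitz in $\theta$ as an element of $L^1$.

\begin{prop}\label{prop:escape}
If $\liminf\gamma_n>1$, then $f_n(1)\to0$ for every eventually good orbit. Consequently, every orbit converges weakly to $\delta_0$.
\end{prop}

\begin{proof}
After a shift of time, $f_0$ is good and $\gamma_j\ge\sigma>1$ for all $j$. Fix $n$. For $0\le j\le n+1$ let $y_j=g_{j,n+1}(1)$ and $G_j=\int_{y_j}^1f_j$. Let $v_0=\|f_0\|_\infty$ and $v_{j+1}=f_j(1)$. Then $G_{n+1}=0$ and
\[
 G_j-G_{j+1}=\int_0^{y_{j+1}}R_{\theta_j}f_j\asymp v_{j+1}y_{j+1}.
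\]
Hence $\sum_{i\le n}v_iy_i=O(1)$, and $G_j\gtrsim f_n(1)$ for $j\le n$. On the other hand, \eqref{eq:exit} gives $G_j\lesssim\sum_{i\le j}v_i(g_{i,j}(1)-y_i)$. Multiply by $\log(y_{j+1}/y_j)$ and sum over $j\le n$:
\[
 f_n(1)\log\frac1{y_0}\lesssim\sum_{i=0}^nv_iJ_i,\qquad
 J_i=\int_{y_i}^1\log\frac{y_{j(x)+1}}{y_i}\,dx .
\]
Here $j=j(x)$ is defined by $g_{i,j+1}(1)<x\le g_{i,j}(1)$. Since $y_0\le d_{n+1}\to0$, it is enough to prove that $J_i=O(y_i)$, uniformly in $i$ and $n$.

For $i\le k\le j$, define $z_k>y_k$ by $x=g_{i,k}(z_k)$. For $k<j$,
\[
 y_k^{-\sigma}-y_{k+1}^{-\sigma}\asymp y_k^{\gamma_k-\sigma}\le z_k^{\gamma_k-\sigma}\asymp z_k^{-\sigma}-z_{k+1}^{-\sigma}.
\]
For $k=j$ the left hand side is $\lesssim1$. Thus $y_i^{-\sigma}-y_{j+1}^{-\sigma}\lesssim x^{-\sigma}$. In terms of $t=x/y_i$, the integrand of $J_i$ is therefore $O(t^{-\sigma})$ for large $t$.

Next, $P_{i,j}\chi^{-3/2}\le\chi^{-3/2}$ by Lemma~\ref{lem:chi}. Integrating over $[y_j,z_j]$ gives $y_i^{-1/2}-x^{-1/2}\lesssim y_{j+1}^{-1/2}$. So the integrand is always at most $C-2\log(1-t^{-1/2})$. The two bounds give a majorant which is integrable over $t\in(1,\infty)$, as required.
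\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_n=\cS^nf$, $\theta_n=\Theta(f_n)$, $\eta_*=|1-\gamma_*|$ and $r=\limsup|\theta_n-\theta_*|$. We claim that
\begin{equation}\label{eq:trap}
 r\lesssim\Omega\,\eta_* .
\end{equation}
If $\liminf\gamma_n>1$, then Proposition~\ref{prop:escape} gives $r\le\omega(0+)\le\Omega\eta_*$. Otherwise, $(\theta_n)$ has a limit point $\theta$ with $\gamma(\theta)\le1$. Proposition~\ref{prop:apriori} applies there with every $\rho>2r+\eta_*$, and $W(\rho)\le\Omega$. Hence $r\le C\Omega(2r+\eta_*)$, which gives \eqref{eq:trap} when $\Omega_0$ is small.

If $\gamma_*>1$, then \eqref{eq:trap} gives $\liminf\gamma_n>1$, and Proposition~\ref{prop:escape} applies. If $\gamma_*=1$, then $\theta_n\to\theta_*$. Proposition~\ref{prop:apriori}, with the weight $x$ and $\rho\downarrow0$, then gives $\int xf_n\to0$. This proves (b).

Let $\gamma_*<1$ and $B=\{\theta\in\Lambda:|\theta-\theta_*|\le\eta_*/10\}$. For $\theta\in B$ and $\eta=1-\gamma(\theta)$, we have $W(\eta)\le2\Omega$ and $\operatorname{diam}B<\eta/4$. By~\eqref{eq:h}, $|\Theta(h_\theta)-\theta_*|\lesssim\Omega\eta_*$, so $\theta\mapsto\Theta(h_\theta)$ maps $B$ into itself. By Proposition~\ref{prop:lip} for constant sequences, this map has Lipschitz constant $\lesssim\Omega$. It is therefore a contraction. Let $\theta$ be its fixed point and $h=h_\theta$. Then $\cS h=h$.

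By~\eqref{eq:trap}, $\theta_n\in B$ for large $n$. So Proposition~\ref{prop:lip} gives
\[
 \limsup|\theta_n-\theta|\le\limsup\int\omega|f_n-h|\le C\Omega\limsup|\theta_n-\theta| .
\]
Hence $\theta_n\to\theta$. The same proposition with the weight $1$ gives $\|f_n-h\|_1\to0$, which also proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Choose $t\in(0,1/2]$ with $W(t)>\Omega_1$ and $|1-\gamma_*|\lesssim t$. One can take $t=\min\{|1-\gamma_*|,1/2\}$ if $\gamma_*\ne1$, and any small $t$ if $\gamma_*=1$. Let $\theta=1-t$ and $\theta'=1-c_0t$, where $c_0\in(0,1)$. On $[e^{-1/t},1]$, \eqref{eq:h} gives $h_\theta\asymp tx^{t-1}$ and $h_{\theta'}\asymp c_0tx^{t-1}$. Fix $c_0$ so small that $h_{\theta'}\le h_\theta/2$ there. As $\omega$ is nondecreasing, this interval carries at least half of $W(t)$. Thus each of
\[
 \int\omega h_\theta,\qquad\int\omega h_{\theta'},\qquad\int\omega|h_\theta-h_{\theta'}|
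\]
is $\gtrsim t\Omega_1$. The distances between $\theta_*,\theta,\theta'$ are $\lesssim t$. So for large $\Omega_1$, the assignment $0\mapsto\theta_*$, $h_\theta\mapsto\theta$, $h_{\theta'}\mapsto\theta'$ is $1$-Lipschitz for the seminorm $\int\omega|\cdot|$. Extend it to a $1$-Lipschitz real function on $L^1$ by McShane's formula, and truncate its values to $\Lambda$. The resulting mean field satisfies~\eqref{eq:Theta}, and both $h_\theta$ and $h_{\theta'}$ are stationary.
\end{proof}

\begin{rmk}
Arbitrarily weak couplings through a continuous observable can also violate the conclusion of Theorem~\ref{thm:main}. In the setting of Theorem~\ref{thm:opt}, let $\gamma_*=1$, $\omega=\eps/\log(e/x)$ with $0<\eps<1/2$, and $\Theta(f)=1-\int\omega f$. Since $W(0)=\infty$, \eqref{eq:h} shows that $\Theta(h_\theta)<\theta$ for $\theta<1$ close to $1$. As $\Theta(h_{1/2})>1/2$, there is a stationary density.
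\end{rmk}

\subsection{Rate of convergence to the stationary density}

Here $\gamma_*<1$, $\theta=\Theta(h)$ and $\eta=1-\gamma$. We begin with three estimates. First, \eqref{eq:h} and Lemmas~\ref{lem:pert} and~\ref{lem:key}(b) show that, for $\Omega_0$ small and $|\theta_k'-\theta|\le\eta/2$,
\begin{equation}\label{eq:half}
 \int\omega\Bigl|\sum_{k=0}^n\cL^k(\cL_{\theta_k'}-\cL)h\Bigr|\le C\Omega\max_k|\theta_k'-\theta|\le\frac12\max_k|\theta_k'-\theta| .
\end{equation}

Next, fix $\beta\in(\gamma,1)$ and $1<\mu<1+\alpha(1-\beta)$. Put $b=1-\gamma\mu\in(\beta-\gamma,1-\gamma)$. Let $\varphi$ range over densities in $\cD^2$ with a common bound $\varphi=O(x^{-\beta})$. For $\theta'$ near $\theta$, Lemma~\ref{lem:pert} gives $[(\cL_{\theta'}-\cL)\varphi]=O(|\theta'-\theta|x^{-b})$. By Lemma~\ref{lem:decay}(a),
\begin{equation}\label{eq:kernel}
 \|\cL^k(\cL_{\theta'}-\cL)\varphi\|_1=O\bigl(|\theta'-\theta|(k+1)^{-\mu}\bigr).
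\end{equation}

Finally, as $\theta'\to\theta$ and $\|\varphi-h\|_1\to0$,
\begin{equation}\label{eq:little}
 \|(\cL_{\theta'}-\cL)(\varphi-h)\|_1=o(|\theta'-\theta|).
\end{equation}
Indeed, the cone conditions force $\varphi\to h$ in $C^1$ on compact subsets of $(0,1]$. So the function in~\eqref{eq:little}, divided by $|\theta'-\theta|$, tends to zero pointwise. It is dominated by a multiple of $x^{-b}$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Let $f_n=\cS^nf$, $\theta_n=\Theta(f_n)$, $r_n=|\theta_n-\theta|\to0$ and $\lambda=\alpha\min\{\nu,\eta\}$. Take $\beta$ slightly larger than $1-\gamma\lambda=\max\{\gamma,1-\nu\}$, so that we can choose $\mu>\max\{1,\lambda\}$ above.

\emph{Step 1: cylinders.} Let $y_m=g_{0,m}(1)\le d_m$. Following the $(-\gamma)$-th power of the length of an interval through $m$ inverse branches, we find
\[
 d_m^{-\gamma}\gtrsim\sum_{n<m}d_m^{\,|\gamma_n-\gamma|},\qquad
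 y_m^{-\gamma}\lesssim\sum_{n<m}y_m^{-\max\{\gamma-\gamma_n,0\}} .
\]
Each term of the second sum is $O(m^{-c}y_m^{-\gamma})$, so any polylogarithmic number of terms can be discarded. Since $\gamma_n\to\gamma$, for every $\delta>0$ we get
\begin{equation}\label{eq:cyl}
 d_m=O(m^{-\alpha+\delta}),\qquad 1/y_m=O(m^{\alpha+\delta}).
\end{equation}
If $r_n=O(n^{-\sigma})$ for some $\sigma>0$, then in both sums the terms with $n\ge(\log m)^{1/\sigma}$ lie between positive constants. In that case \eqref{eq:cyl} holds with $\delta=0$.

We will show that \eqref{eq:cyl}, with a small $\delta\ge0$, implies $\|f_n-h\|_1=O(n^{-\lambda+2\delta})$. Applying this first with $\delta>0$ and then with $\delta=0$ proves (a).

\emph{Step 2: approximation by good densities.} Let $\tf_0=1$. Let $\tf_n=\cL_{0,n}E_mf$, where $m$ is the power of $2$ with $m\le n<2m$. These densities are good, and $\|f_n-\tf_n\|_1=O(n^{-\alpha\nu+\delta})$ by~\eqref{eq:approx}. Put $z_m=\tf_m-\cL_{\theta_{m-1}}\tf_{m-1}$. This vanishes unless $m$ is a power of $2$. In that case it is the image under $\cL_{0,m}$ of a function which is constant on $m$-cylinders, has integral zero and has $L^1$ norm $O(m^{-\alpha\nu+\delta})$.

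For an $m$-cylinder $Z$, write $\cL_{0,m}1_Z=P_{j,m}F$. Here either $j=0$ and $F=1$, or $F$ is the image of an element of $\cD^2$ under one branch with $i\ge1$. By Lemma~\ref{lem:cone}(b), $\|P_{j,m}F\|_\infty\le\sup F\lesssim\inf F\le|Z|/y_m$. Together with \eqref{eq:harnack}, this gives
\[
 [z_m]=O\bigl(m^{-\alpha\nu+2\delta}\min\{m^\alpha,1/x\}\bigr).
\]
Since $\beta>1-\nu$ and $\delta$ is small, $\sum_m\|x^\beta z_m\|_\infty<\infty$. Formula \eqref{eq:exit} holds for $\tf_n$ with $R_{\theta_j}\tf_j+z_{j+1}$ in place of $R_{\theta_j}f_j$. So Lemma~\ref{lem:bar}, started at a late time, gives $\tf_n=O(x^{-\beta})$ uniformly in $n$.

Let $s_j=(\cL_{\theta_j}-\cL)\tf_j$. Then $\|\cL^ks_j\|_1=O(r_j(k+1)^{-\mu})$. For large $j$ this is~\eqref{eq:kernel}, and for the finitely many others it holds because $[s_j]$ is bounded. We have
\[
 \tf_n=\cL^n1+\sum_{m\le n}\cL^{n-m}z_m+\sum_{k=1}^n\cL^{k-1}s_{n-k}.
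\]
For $m\le n/2$, Lemma~\ref{lem:decay}(a) gives $\|\cL^{n-m}z_m\|_1=O(m^{\alpha(1-\nu)+2\delta}n^{-\alpha})$. For the one remaining power of $2$, use $\|z_m\|_1$. Thus, in $L^1$,
\begin{equation}\label{eq:expand}
 f_n-h=(\cL^n1-h)+\sum_{k=1}^n\cL^{k-1}s_{n-k}+O(n^{-\alpha\nu+2\delta}).
\end{equation}

\emph{Step 3: a convolution inequality.} We close the estimate in the manner of~\cite{BK}. Let $\lambda'=\lambda-2\delta>0$. Since $\mu>\max\{1,\lambda'\}$,
\begin{equation}\label{eq:tail}
 \lim_{k_0\to\infty}\limsup_{n\to\infty}\ n^{\lambda'}\!\!\sum_{k_0<k\le n}k^{-\mu}(n-k+1)^{-\lambda'}=0 .
\end{equation}
Insert \eqref{eq:expand} into $r_n\le\int\omega|f_n-h|$. Treat the terms $k\le k_0$ by \eqref{eq:little} and~\eqref{eq:half}. For each $k_0$, with $A$ independent of $k_0$,
\[
 r_n\le An^{-\lambda'}+\bigl(\tfrac12+o(1)\bigr)\max_{1\le k\le k_0}r_{n-k}+A\sum_{k_0<k\le n}k^{-\mu}r_{n-k}.
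\]
Fix a large $k_0$. By~\eqref{eq:tail}, for all large $n$,
\[
 (n+1)^{\lambda'}r_n\le2A+\tfrac34\max_{j<n}(j+1)^{\lambda'}r_j .
\]
Hence $r_n=O(n^{-\lambda'})$, and \eqref{eq:expand} gives $\|f_n-h\|_1=O(n^{-\lambda'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Let $\dot s(x)$ be the derivative of $\cL_{\theta'}h(x)$ at $\theta'=\theta$. By dominated convergence, it is also the derivative in $L^1$. Passing to the limit in \eqref{eq:kernel} and \eqref{eq:half}, we get
\begin{equation}\label{eq:lin}
 \|\cL^k\dot s\|_1=O(k^{-\mu}),\qquad
 \int\omega\Bigl|\sum_{k\ge0}\cL^k\dot s\,\zeta_k\Bigr|\le\frac12\sup_k|\zeta_k|
\end{equation}
for bounded sequences $\zeta_k\in\R^d$. Since $\cL^nh_{\theta'}\to h$, telescoping gives
\[
 h_{\theta'}-h=\sum_{k\ge0}\cL^k(\cL_{\theta'}-\cL)h_{\theta'}.
\]
By \eqref{eq:kernel} and~\eqref{eq:little}, $h_{\theta'}$ is differentiable at $\theta$, with $\dot h=\sum_{k\ge0}\cL^k\dot s$. By~\eqref{eq:lin}, the matrix $\int\phi\dot h$ has norm at most $1/2$, so $\xi$ is well defined.

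Next we expand $\cL^n1$. Let $\tau_j=t_j-t_{j+1}=\int RP^jh$. By~\eqref{eq:Pk}, $\tau_j$ has exact order $j^{-\alpha}$. So $t_n$ has exact order $n^{1-\alpha}$, and $t_{n+1}/t_n\to1$. The density $\pi_n=P^nh/t_n$ satisfies $\pi_n(1)=O(\tau_n/t_n)$, so it tends to zero locally uniformly on $(0,1]$. By invariance,
\[
 h=P^nh+\sum_{j<n}\cL^{n-1-j}RP^jh .
\]
Apply Lemma~\ref{lem:decay}(a) to $RP^jh-\tau_j$, whose $C^1$ norm is $O(\tau_j)$, and to $\cL1-1$:
\[
 \|\cL^{n-1-j}RP^jh-\tau_j\cL^n1\|_1=O\Bigl(\tau_j\sum_{i=n-j}^ni^{-\alpha}\Bigr).
\]
The sum of these errors over $j<n$ is $O(n^{-\alpha}\sum_{j=1}^nj^{1-\alpha})=o(t_n)$. Therefore $h=t_n\pi_n+(1-t_n)\cL^n1+o(t_n)$, that is, $\cL^n1-h=t_n(h-\pi_n)+o(t_n)$.

By part (a), the vectors $\xi_n=(\theta_n-\theta)/t_n$ are bounded. Combine \eqref{eq:expand} for $\delta=0$ with \eqref{eq:little} and~\eqref{eq:tail}. As $\nu>1-\gamma$, we obtain in $L^1$
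\[
 \frac{f_n-h}{t_n}=h-\pi_n+\sum_{k=1}^n\cL^{k-1}\dot s\,\xi_{n-k}+o(1).
\]
Integrate against $\phi$. The left hand side becomes $\xi_n$, and $\int\phi\pi_n\to0$. Subtracting the equation for $\xi$ and using~\eqref{eq:lin}, we get $\limsup|\xi_n-\xi|\le\frac12\limsup|\xi_n-\xi|$. So $\xi_n\to\xi$, and
\[
 (f_n-h)/t_n=h+\dot h\xi-\pi_n+o(1).
\]
Since $\pi_n$ concentrates at $0$, the norm of the right hand side tends to $\|h+\dot h\xi\|_1+1$.
\end{proof}

\subsection{Rate of convergence to the point mass}

Here $\theta=\theta_*$, $f_n=\cS^nf$ and $\theta_n=\Theta(f_n)$. By Theorem~\ref{thm:main} and $\omega(0+)=0$, we have $\ell(f_n)\to0$ and $\theta_n\to\theta$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(c) for $\gamma_*=1$]
Let $B$ be a large constant, to depend only on the family. The constants in $\lesssim$ below do not depend on $B$. Define
\[
 Z=Z(N)=\max\Bigl\{\sup_{n\ge N}\ell(f_n),\ B^3\sup_{n\ge N}|\theta_n-\theta|,\ \frac B{\log N}\Bigr\},\qquad\rho=\frac Z{B^3}.
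\]
Then $Z(N)$ decreases to $0$. Take $N$ large and let $\varphi_n=\cL_{0,n}E_Nf$. For $n\ge N$ these densities are good, $\|\varphi_n\|_\infty=O(n)$, and $\|\varphi_n-f_n\|_1=O(N^{-c\nu})=o(Z)$. By Lemma~\ref{lem:bar},
\[
 \varphi_n\lesssim Zx^{-1-\rho}\quad\text{for }n\ge N^2-N .
\]

Let $n\ge N^2$. By~\eqref{eq:W}, with $Z$ in place of $\rho$, we have $|\theta_n-\theta|\le(C\Omega+o(1))Z$. By \eqref{eq:window} with $M=\lfloor e^{B/Z}\rfloor\le N$, and by Lemma~\ref{lem:u}(a),
\[
 \ell(\varphi_n)\lesssim Z/B+\rho B\lesssim Z/B .
\]
Choose $B$ large and then $\Omega_0$ small. For all large $N$ we obtain
\[
 Z(N^2)\le\max\{Z(N)/4,\ B/\log N^2\}.
\]
So along a sequence of repeated squares, $Z(N)\log N$ eventually equals $B$. By monotonicity, $Z(N)\le2B/\log N$ for all large $N$.

Given a large $n$, take $N=\lfloor n^{1/4}\rfloor$ and $M=n-N^2$. We have just shown that $\ell(\varphi_n)=O(1/\log n)$. By \eqref{eq:ren} and \eqref{eq:Qk},
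\[
 \ell(\cL^M\varphi_{N^2})\ge\bigl(1-O(N^2/M)\bigr)\min_{0\le j\le M}u_j\gtrsim1/\log n .
\]
By~\eqref{eq:window}, this differs from $\ell(\varphi_n)$ by $\lesssim\rho Z\log n\lesssim1/(B\log n)$. For large $B$, it follows that $\ell(\varphi_n)$ has exact order $1/\log n$. By \eqref{eq:harnack}, so does $\int_t^1\varphi_n$, and hence so does $\int_t^1f_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(c) for $\gamma_*>1$]
Let $2\zeta=\sigma/(\sigma+\gamma+1)$. Fix $\rho\in(0,1/4)$ so small that $\lambda=3\alpha\rho$ satisfies $2\lambda<\min\{\alpha,\zeta(1-\alpha)\}$. Put $\beta=\gamma+\rho$. For large $N$ let
\[
 \varphi_k=\cL_{0,N+k}1,\qquad M_k=\|x^\beta\varphi_k\|_\infty,\qquad\delta=\sup_{k\ge0}M_k .
\]
Then $\inf f\le f_{N+k}/\varphi_k\le\sup f$. By Proposition~\ref{prop:escape} and Lemma~\ref{lem:bar}, $\delta\to0$ as $N\to\infty$. The constants in $O(\cdot)$ below do not depend on $N$.

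Splitting $\int x^\sigma\varphi_k$ at $x=M_k^{2\zeta/\sigma}$ shows that $|\theta_{N+k}-\theta|=O(M_k^{2\zeta})$. By \eqref{eq:duh}, Lemma~\ref{lem:pert}, and Lemma~\ref{lem:decay}(b) with $b=3\rho$,
\begin{equation}\label{eq:inf1}
 \ell(\varphi_k)=\ell(\cL^k\varphi_0)+O\Bigl(\sum_{j<k}M_j^{1+2\zeta}(k-j)^{\lambda-1}\Bigr).
\end{equation}
For $k\ge1$ we have $\varphi_0\lesssim1/x\le k^{\alpha-1}x^{-\beta}+k^\alpha$. So \eqref{eq:exit} and Lemma~\ref{lem:bar} give
\begin{equation}\label{eq:inf2}
 M_k=O\Bigl(k^{\alpha-1}+\frac1k\sum_{j<k/2}\ell(\varphi_j)+\max_{k/2\le j<k}\ell(\varphi_j)\Bigr).
\end{equation}

Suppose that $M_j\le B(j+1)^{\alpha-1}$ for $j<k$, where $B\ge1$. For these $j$, we have $M_j^{1+2\zeta}\le\delta^\zeta B^2(j+1)^{\alpha-1-2\lambda}$. So at each time $j\le k$, the error in \eqref{eq:inf1} is $O(\delta^\zeta B^2(j+1)^{\alpha-1-\lambda})$. The main term is $O((j+1)^{\alpha-1})$ by Lemma~\ref{lem:u}(a). Now \eqref{eq:inf2} gives
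\[
 M_k\le A(1+\delta^\zeta B^2)(k+1)^{\alpha-1},
\]
with $A\ge1$ independent of $N$ and $B$. Take $B=2A$, and $N$ so large that $\delta^\zeta B^2\le1$. By induction, $M_k\le B(k+1)^{\alpha-1}$ for all $k$.

The error in \eqref{eq:inf1} is thus $o(k^{\alpha-1})$. The main term is at least $u_{k+1}\inf\varphi_0$, and $\inf\varphi_0>0$. Hence $\ell(\varphi_k)$ has exact order $k^{\alpha-1}$, and \eqref{eq:harnack} completes the proof.
\end{proof}

\section{Example: verification of assumptions}\label{sec:example}

Choose $0<\gamma_-<\gamma_+$ with $I\subset(\gamma_-,\gamma_+)$. Let $\Lambda=[\gamma_-,\gamma_+]\times[-1/4,1/4]$, with the Euclidean norm. For $\theta=(\gamma,b)\in\Lambda$, the map~\eqref{eq:T} is $F_\theta \bmod 1$, where
\[
 F_\theta(x)=x+x^{1+\gamma}A_\theta(x),\quad A_\theta(x)=1+bx^\eta(1-x),\quad\eta=\max\{1-\gamma,0\}.
\]

\begin{prop}\label{prop:ex}
This family satisfies \ref{A1}--\ref{A3}. Its inverse branches are jointly smooth in $\theta$ and $x>0$ in the region $\gamma<1$.
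\end{prop}

\begin{proof}
We have $F_\theta(1)=2$ and $|A_\theta-1|,|DA_\theta|\le1/4$. Hence $1+x^\gamma/2\le F_\theta'\le C$. This gives two full branches and the required bounds on first derivatives. Away from $0$, the function $F_\theta$ and its derivatives are bounded and Lipschitz in $\theta$. This settles the right branch.

For the left branch, $a_\theta=B_\theta\circ g_\theta$, where $B_\theta=A_\theta(1+x^\gamma A_\theta)^{-1-\gamma}\asymp1$. Each $D^kA_\theta$ is bounded, and is Lipschitz in $\theta$ with constant $\lesssim\log(e/x)$. Also $|DA_\theta|\le\eta x^\eta+x\le1/\log(1/x)+x$, which tends to $0$ uniformly. These properties pass to $B_\theta$.

In the coordinate $X=\log x$, the operator $D$ becomes $d/dX$, and $F_\theta$ becomes
\[
 X\mapsto X+\log\bigl(1+e^{\gamma X}A_\theta(e^X)\bigr).
\]
This map has derivative $\asymp1$. Its difference from the identity, and each derivative of that difference, is bounded and uniformly Lipschitz in $\theta$, because $x^\gamma\log(e/x)\lesssim1$. The same then holds for its inverse. The chain rule gives \ref{A1} and \ref{A3} for $a_\theta$. The last claim follows from the implicit function theorem.
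\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ex1} and~\ref{thm:ex2}]
Let $\Phi(x)=(\sin2\pi x,\cos2\pi x)$. The mean field of~\eqref{eq:T} is
\[
 \Theta(f)=\theta_*+\int\phi f,\qquad\theta_*=(\gamma_*,\eps),\qquad\phi=\eps(\Phi-\Phi(0)).
\]
For small $\eps_0$ it takes values in the interior of $\Lambda$. It satisfies \eqref{eq:Theta} with $\omega(x)=2\pi|\eps|x$, and $\Omega\le2\pi|\eps|$ for every $\gamma_*$. So Theorems~\ref{thm:main} and~\ref{thm:rate} apply once $2\pi\eps_0\le\Omega_0$. For $\gamma_*<1$, it remains to find $c_\eps$ and to differentiate $h_\eps$. Write $\theta_\eps=\Theta(h_\eps)$.

At $\theta_\eps$ we have $\gamma=\gamma_\eps<1$, so $a(0+)=1$ and $x_n\sim(\gamma_\eps n)^{-1/\gamma_\eps}$. By invariance, $t_n-t_{n+1}=\int_0^{x_n}Rh_\eps\sim(Rh_\eps)(0)\,x_n$. Summing and applying Theorem~\ref{thm:rate}(b), we obtain
\begin{equation}\label{eq:ceps}
 c_\eps=\frac{\gamma_\eps^{\,1-1/\gamma_\eps}\,(Rh_\eps)(0)}{1-\gamma_\eps}\,\bigl(1+\|h_\eps+\dot h\xi\|_1\bigr).
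\end{equation}

For $\eps'$ near $\eps$,
\[
 \theta_{\eps'}-\theta_\eps=(\eps'-\eps)\int\Phi h_{\eps'}+\int\phi\,(h_{\eps'}-h_\eps).
\]
By the proof of Theorem~\ref{thm:main},
\[
 |\theta_{\eps'}-\theta_\eps|\le|\eps'-\eps|+(1-\gamma_*)/5<(1-\gamma_\eps)/4 .
\]
So Proposition~\ref{prop:lip} bounds $|\int\phi(h_{\eps'}-h_\eps)|$ by $|\theta_{\eps'}-\theta_\eps|/2$. Hence $|\theta_{\eps'}-\theta_\eps|\le2|\eps'-\eps|$, and
\[
 h_{\eps'}-h_\eps=\dot h\,(\theta_{\eps'}-\theta_\eps)+o(|\eps'-\eps|)
\]
in $L^1$. Substituting this into the identity for $\theta_{\eps'}-\theta_\eps$ shows that $h_\eps$ is differentiable, with
\[
 \frac{dh_\eps}{d\eps}=\dot h\,\Bigl(\mathrm{Id}-\int\phi\dot h\Bigr)^{-1}\int\Phi h_\eps .\qedhere
\]
\end{proof}

\end{document}
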